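\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Qlbar}{\overline{\mathbb Q}_l}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
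\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Lefschetz Theorems for Abelian Schemes on Liftable Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a perfect field $k$ of characteristic $p$ that lifts to $W_2(k)$, and let $C\subset X$ be a smooth curve cut out by smooth ample divisors. We prove that an abelian scheme of $\GL_2$-type on $C$ extends, up to isogeny, to the whole of $X$ if and only if its $F$-isocrystal extends. This removes the open subset, and the finiteness of $k$, from a theorem of Krishnamoorthy--P\'al. Without the lifting hypothesis the statement is false. If the partial intersections of the divisors also lift, we prove the same criterion with no isogeny for all abelian schemes of dimension at most $p/2$ with semistable Higgs bundle.
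\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to remove the open subset, and in many cases also the isogeny, from the Lefschetz theorem for abelian schemes of Krishnamoorthy and P\'al \cite{KP}. Let $k$ be a perfect field of characteristic $p$. A smooth $k$-variety is \emph{liftable} if it is the reduction of a smooth $W_2(k)$-scheme. An \emph{ample curve} in a smooth projective variety of dimension $n\geq 2$ is a smooth curve that is the complete intersection of smooth ample divisors $D_1,\dots,D_{n-1}$. We write $\DD(A)_\QQ$ for the $F$-isocrystal of an abelian scheme $A$.

\begin{thm*}[\ref{thm:main}]
Let $X/k$ be a liftable smooth projective variety, let $C\subset X$ be an ample curve, and let $A_C\to C$ be an abelian scheme of $\GL_2$-type. The following conditions are equivalent.
\begin{itemize}
\item $A_C$ is isogenous to the restriction of an abelian scheme of $\GL_2$-type on $X$.
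\item $\DD(A_C)_\QQ$ extends to an $F$-isocrystal on $X$.
\end{itemize}
\end{thm*}

There is no condition on $p$, on the dimension of $A_C$, or on the way $p$ splits or ramifies in its endomorphism algebra. Our notion of $\GL_2$-type (Definition \ref{def:type}) includes that of \cite{KP}.

In \cite[Theorem 8.11]{KP}, the field $k$ is finite and $X$ need not be liftable. That theorem provides an open subset $U\subset X$ with complement of codimension at least 2; the curve must lie in $U$, and the abelian scheme is obtained only over $U$. Its model is the following consequence of \cite[Corollary 4.3]{Si92}.

\begin{thm}[Simpson]\label{thm:simpson}
An abelian scheme on an ample curve in a smooth complex projective variety $X$ extends to $X$ if and only if its local system does.
\end{thm}

At the end of \cite{KP} the authors ask whether the open subset and the isogeny can be removed. Our second theorem removes both, and it is not restricted to $\GL_2$-type. Call $C$ \emph{admissible} if $X$ and the intersections $D_1\cap\dots\cap D_j$ with $j\leq n-2$ are smooth and liftable. Every ample curve on a liftable surface is admissible.

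\begin{thm*}[\ref{thm:exact}]
Let $C\subset X$ be an admissible ample curve. Let $A_C\to C$ be an abelian scheme of dimension $g$ whose Kodaira--Spencer Higgs bundle is semistable. Suppose that $2g\leq p$, or that $A_C$ is of $\GL_2$-type and $p\geq 5$. Then $A_C$ extends to an abelian scheme on $X$ if and only if $\DD(A_C)_\QQ$ extends to an $F$-isocrystal on $X$. The extension is unique.
\end{thm*}

Nothing is assumed about the slopes of the extended $F$-isocrystal. The semistability hypothesis is automatic in characteristic zero. For odd $p$ it holds whenever $A_C\to C$ lifts to $W_2(k)$. Thus Theorem \ref{thm:simpson} holds in characteristic $p>2g$, in its exact form, for data that lift modulo $p^2$ (Corollary \ref{cor:lift}).

Conjecture R2 of \cite{KP} predicts that an irreducible rank 2 lisse $\Qlbar$-sheaf on $X/\FF_q$, with cyclotomic determinant and infinite geometric monodromy, comes from an abelian scheme on some dense open subset $U$. Remark 1.7 of \emph{loc.\ cit.} raises the question of whether $U$ is needed.

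\begin{cor*}[\ref{cor:purity}]
Let $X/k$ be a liftable smooth projective variety. An abelian scheme of $\GL_2$-type defined outside a closed subset of codimension at least 2 is isogenous to one that extends to $X$. In particular, if Conjecture R2 holds for a sheaf on $X$, then it holds with $U=X$.
\end{cor*}

The strategy is as follows. The open subset in \cite{KP} is the locus where a certain Dieudonn\'e lattice is locally free. We work instead with lattices whose reduction is a semistable connection. On a liftable variety these are locally free in rank at most $p$, by a theorem of Langer. They need not be stable under Frobenius and Verschiebung, and the main work is to find one that is. In rank 2 we do this by moving the lattice along horizontal lines of degree zero. In higher rank we show that semistable lattices and Hodge filtrations extend from $C$ to $X$. We then pass from $p$-divisible groups to abelian schemes as in \cite{KP}, using $p^2$-torsion in place of $l$-adic companions.

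\begin{rem}
Liftability cannot be omitted from Theorem \ref{thm:main} or Corollary \ref{cor:purity}; see Example \ref{ex:counter}. De Jong's example \cite[Example 8.12]{KP}, a supersingular family on a line in $\PP^2$, shows that the isogeny in Theorem \ref{thm:main} and the semistability in Theorem \ref{thm:exact} cannot be omitted either. We do not know whether Theorem \ref{thm:exact} needs the condition on $p$, or the liftability of the partial intersections when $n\geq 3$.
\end{rem}

\begin{rem}
The earlier result closest to Theorem \ref{thm:exact} is due to Krishnamoorthy--Yang--Zuo \cite[Corollary 1.12]{KYZ}. It extends an abelian scheme from an ample divisor in mixed characteristic, provided that its $p$-adic Tate module extends. There all the data are defined over $W(\FF_q)$, the Tate module is geometrically absolutely residually irreducible, and $4g^2<p-\dim X$. That paper already combines Langton's algorithm with Langer's local freeness theorem. In another direction, \cite{KP2} constructs abelian schemes from rank 2 objects with infinite monodromy at infinity, again over an open subset.
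\end{rem}

The sections are organized as follows.
\begin{itemize}
\item Section \ref{sec:lattices} recalls Langer's results and constructs semistable lattices.
\item Section \ref{sec:rank2} attaches $p$-divisible groups on $X$ to $F$-isocrystals of rank 2.
\item Section \ref{sec:L1} proves Lefschetz theorems for connections, Higgs bundles and $p$-divisible groups.
\item Section \ref{sec:L2} deduces the theorems on abelian schemes and gives the counterexample.
\end{itemize}

\section{Notation and Conventions}\label{sec:notation}

\begin{itemize}
\item The field $k$ is perfect of characteristic $p$, varieties are geometrically integral, and $\Fr$ is the absolute Frobenius. An open subset is \emph{big} if its complement has codimension at least 2.
\item $X/k$ is smooth and projective of dimension $n\geq2$, and $C\subset X$ is an ample curve. We put $X_j=D_1\cap\dots\cap D_j$, so that $X_0=X$ and $X_{n-1}=C$.
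\item A \emph{$\lambda$-connection} is a torsion-free coherent sheaf with a Higgs field ($\lambda=0$) or an integrable connection ($\lambda=1$). Semistability means slope semistability, tested on invariant subsheaves. It is unaffected by passing to $\bar k$. Chern classes are taken in geometric $\QQ_l$-cohomology, for all $l\neq p$.
\item An $F$-isocrystal is a coherent crystal up to isogeny $\calE$ with an isomorphism $F\colon\Fr^*\calE\to\calE$. For $K/\QQ_p$ finite, a \emph{$K$-structure} is a $\QQ_p$-algebra map $K\to\End(\calE)$, and the \emph{$K$-rank} is $\rk\calE/[K:\QQ_p]$. Slopes are normalized so that $K(-1)$ has slope 1.
\item Restriction of $F$-isocrystals from $X$ to $C$ is fully faithful (Abe--Esnault \cite{AE}; see \cite[Theorem 7.1]{KP}). Restriction to a big open subset is an equivalence (Kedlaya, Shiho; see \cite[Theorem 5.1]{Ked}).
\item $\DD$ is the contravariant Dieudonn\'e functor. On a smooth variety it is an anti-equivalence between $p$-divisible groups and locally free $F$-crystals $M$ with $pM\subset F(\Fr^*M)\subset M$ \cite{dJ95}. The connection $M/p$ has a Hodge filtration $M/p=\Hdg^0\supset\Hdg^1\supset\Hdg^2=0$, and $\Fr^*\Hdg^1$ is the kernel of $F$ modulo $p$. The associated graded is the \emph{Higgs bundle} of the $p$-divisible group, or of the abelian scheme it comes from.
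\end{itemize}

\section{Semistable Connections and Lattices}\label{sec:lattices}

Liftability of the base enters only through the following theorem. It rests on the Cartier transform of Ogus--Vologodsky \cite{OV} and on the Higgs--de Rham sequences of Lan--Sheng--Zuo \cite{LSZ}.

\begin{thm}[Langer]\label{thm:langer}
Let $k$ be algebraically closed. Let $Y/k$ be a liftable smooth projective variety of dimension $m\geq2$, let $H$ be ample, and let $V$ be an $H$-semistable $\lambda$-connection of rank $r\leq p$.
\begin{enumerate}
\item $2\ch_2(V)\cdot H^{m-2}\leq r\mu(V)^2/H^m$.
\item $V$ has a Griffiths transverse filtration whose graded Higgs sheaf is $H$-semistable.
\item Suppose that the Chern classes of $V$ vanish. Then $V$ is locally free. The factors of any filtration of $V$ by saturated invariant subsheaves of degree zero are locally free with vanishing Chern classes.
\item If the Chern classes of $V$ vanish, then $V$ is semistable for every ample divisor.
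\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Bogomolov's inequality (\cite{La15}; see \cite[Theorem 1.9, Remark 1.10]{La22}) combined with the Hodge index theorem. Part (2) is \cite[Theorems 1.3, 1.4]{La22}, and (3) is \cite[Theorems 2.1, 2.2]{La22}.

Part (4) is stated for Higgs bundles in the introduction of \cite{La22}; here is the argument. By (2) we may assume that $V$ is a graded Higgs sheaf. The Higgs terms $V_i$ of its Higgs--de Rham sequence \cite[Theorem 1.5]{La22} are $H$-semistable with vanishing Chern classes. By (3) and \cite[Theorem 1.2]{La22} they form a bounded family. An invariant subsheaf of $V$ of $H'$-degree $d$ gives a subsheaf of $V_i$ of $H'$-degree $p^id$ for each $i$. Hence $d\leq0$.
\end{proof}

Let $K/\QQ_p$ be finite, with ring of integers $O$, uniformizer $\pi$, residue field $\kappa$ and ramification index $e$. Write
\[
X\otimes_{\FF_p}\kappa=\coprod_{i\in\ZZ/f}Z_i .
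\]
Each component $Z_i$ is the base change of $X$ to a finite extension of $k$. We number them so that $\Fr\otimes\mathrm{id}$ maps $Z_{i+1}$ to $Z_i$. This map is the absolute Frobenius up to an isomorphism of $X$-schemes, and we also write $\Fr^*$ for pullback along it. Fix an ample divisor $H$ on $X$.

\begin{defn}
Let $\calE$ be an $F$-isocrystal on $X$ with a $K$-structure. An \emph{$O$-lattice} in $\calE$ is an $O$-stable, $p$-torsion-free coherent crystal $M$ with $M\otimes\QQ=\calE$, such that the sheaf $M/p$ on $X$ is torsion-free. No compatibility with $F$ is required. We have $M=\bigoplus_iM_i$, and $\Mbar_i=M_i/\pi$ is a connection on $Z_i$. We call $M$ \emph{semistable} if every $\Mbar_i$ is $H$-semistable. A \emph{lattice} is a $\ZZ_p$-lattice.
\end{defn}

On a local lift of $X$, a crystal is a module with a topologically quasi-nilpotent integrable connection. The reflexive hull of an $O$-stable coherent crystal spanning $\calE$ is an $O$-lattice, so $O$-lattices exist. Since $M/p$ is torsion-free, inclusions between lattices can be checked at the generic point. If $B\subset\Mbar_i$ is saturated and horizontal, we write $M_i[B]$ for its preimage in $M_i$. There is an exact sequence of connections
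\begin{equation}\label{eq:modification}
0\to\Mbar_i/B\to M_i[B]/\pi\to B\to0 .
\end{equation}
So replacing $M_i$ by $M_i[B]$ gives another $O$-lattice.

The next proposition is Langton's algorithm \cite{Lt}, which was applied to crystals by Esnault--Shiho \cite{ES}. We include the proof because we need coefficients.

\begin{prop}\label{prop:langton}
For every $O$-lattice $M$, the Chern classes of the $\Mbar_i$ vanish. Semistable $O$-lattices exist. If $X$ is liftable and the $K$-rank of $\calE$ is at most $p$, then every semistable $O$-lattice is locally free.
\end{prop}

\begin{proof}
If $\pi M\subset M'\subset M$ are coherent crystals, then $M/\pi$ and $M'/\pi$ are extensions of the same two sheaves. Hence the class of $\Mbar_i$ in $K_0(Z_i)$ does not depend on $M$. Because of $F$, this class is fixed by $(\Fr^b)^*$, where $b=[\kappa:\FF_p]$. This operator multiplies $c_j$ by $p^{bj}$, which proves the first assertion. The last assertion follows from Theorem \ref{thm:langer}(3).

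For existence, fix $i$ and suppose that $\Mbar_i$ is never semistable. Choose $N_0=M_i$ so that the pair (slope, rank) of the maximal destabilizing horizontal subsheaf $B_0\subset N_0/\pi$ is lexicographically minimal. Inductively put $N_{j+1}=N_j[B_j]$, let $B_{j+1}$ be the maximal destabilizing subsheaf of $N_{j+1}/\pi$, and put $Q_j=(N_j/\pi)/B_j$. By \eqref{eq:modification} and minimality, the map $B_{j+1}\to B_j$ is injective, and its source and target have the same rank and degree.

Let $U$ be a big open subset on which $N_0/\pi$ and $Q_0$ are locally free. By induction, $B_{j+1}$ is reflexive on $U$, so $B_{j+1}\to B_j$ is an isomorphism there. Thus multiplication by $\pi$ induces isomorphisms $Q_j\cong Q_{j+1}$ on $U$. It follows that $\varprojlim N_0/N_j$ is a locally free crystal on $U$ whose reduction modulo $\pi$ is $Q_0$. Restrict it to a general complete intersection curve in $U_{\bar k}$ cut out by multiples of $H$, and evaluate on a projective lift of that curve. This lifts the restriction of $Q_0$ to a bundle with connection in characteristic zero. Hence $\deg Q_0=0$, whereas $\deg Q_0=-\deg B_0<0$.
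\end{proof}

\begin{defn}\label{def:type}
An $F$-isocrystal has \emph{width at most $r$} if it is a direct sum of $F$-isocrystals each having a $K$-structure of $K$-rank at most $r$. The field $K$ may depend on the summand. It is of \emph{$\GL_2$-type} if the summands can be chosen to have $K$-rank 2 and $K$-linear determinant of slope 1. We apply these terms to an abelian scheme $A$ through $\DD(A)_\QQ$.
\end{defn}

\begin{rem}\label{rem:compare}
In \cite{KP} the field $k$ is finite, and $\GL_2$-type means that the irreducible summands of the $\Qlbar$-sheaf of $A$ have rank 2 and determinant $\Qlbar(-1)$. This implies our condition. Indeed, let $E$ be a maximal commutative semisimple subalgebra of $\End(A)\otimes\QQ$. By the Tate--Zarhin--Mori theorem \cite[Ch.~XII]{MB}, the eigenspaces of $E$ are irreducible summands. An endomorphism of a closed fiber has the same characteristic polynomial on $l$-adic and on crystalline cohomology. So $E\otimes\QQ_p$ decomposes $\DD(A)_\QQ$ as required.

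Moreover, \cite{KP} asks only that $\DD(A_C)_\QQ\otimes\Qpbar$ extend to $X$. This is equivalent to our hypothesis. Forgetting the coefficients shows that a power of $\DD(A_C)_\QQ$ extends, and idempotents extend by full faithfulness.
\end{rem}

\section{Dieudonn\'e Crystals of Rank 2}\label{sec:rank2}

In this section $\calE$ is an $F$-isocrystal on $X$ of $K$-rank 2 whose determinant has slope 1. Let $M$ be an $O$-lattice. At the generic point, $F\colon\Fr^*M_i\to M_{i+1}\otimes\QQ$ has elementary divisors $\pi^{a_i}$ and $\pi^{a_i+d_i}$, with $d_i\geq0$. The condition on the determinant reads
\begin{equation}\label{eq:det}
\sum_{i\in\ZZ/f}(2a_i+d_i)=ef .
\end{equation}
Put $u_i=\pi^{-a_i}F\colon\Fr^*M_i\to M_{i+1}$. If $d_i>0$, its reduction $\bar u_i$ has rank 1. The kernel of $\bar u_i$ is horizontal, so by Cartier descent it equals $\Fr^*L_i$ for a saturated subsheaf $L_i\subset\Mbar_i$ of rank 1. We write $I_{i+1}\subset\Mbar_{i+1}$ for the saturation of the image of $\bar u_i$. It is horizontal.

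The following is a form of Griffiths transversality. Compare the slope gap theorem of Drinfeld--Kedlaya \cite{DK}.

\begin{lem}\label{lem:griffiths}
If $d_i>e$, then $L_i$ is horizontal.
\end{lem}

\begin{proof}
We work at the generic point. Let $R$ be a Cohen ring of $k(X)$ with a Frobenius lift $\sigma$. Write $R\otimes_{\ZZ_p}W(\kappa)=\prod R_i$. Then $R\otimes_{\ZZ_p}O=\prod R_i[\pi]$, and $R_i[\pi]$ is free over $R_i$ on $1,\pi,\dots,\pi^{e-1}$. A subscript $0$ will denote the coefficient of $1$ in this basis. Note that $\pi\mid y$ implies $p\mid y_0$.

Choose a basis $v_1,v_2$ of $M_i$ such that $v_1$ spans $L_i$ modulo $\pi$. Let $\theta$ be the coefficient of $v_2$ in $\nabla v_1$. We must show that $p\mid\theta_0$. Since $d_i\geq e+1$, the kernel of $u_i$ modulo $p\pi$ is free of rank 1. It is generated by a vector $\sigma^*v_1+y\,\sigma^*v_2$ with $\pi\mid y$. This kernel is horizontal, and the connection matrix of $\sigma^*M_i$ is divisible by $p$. Therefore $dy+\sigma^*\theta\equiv0\pmod{p\pi}$. Taking the coefficient of $1$ and dividing by $p$, we get
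\[
p^{-1}\sigma^*\theta_0\equiv-d(y_0/p)\pmod p .
\]
The left side represents the image of $\theta_0 \bmod p$ under the inverse Cartier operator, and the right side is exact. That operator is injective, so $p\mid\theta_0$.
\end{proof}

\begin{thm}\label{thm:rank2}
Suppose that $X$ is liftable and that the slopes of $\calE$ are non-negative at one point of $X$. Then $\calE\cong\DD(G)_\QQ$ for a $p$-divisible group $G$ on $X$ with an action of $O$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:langton}, semistable $O$-lattices exist and are locally free. Choose one, $M$, that minimizes
\[
\Phi=\sum_i\max(d_i-e,0).
\]
We claim that $\Phi=0$. Suppose instead that $d_i>e$ for some $i$.

By Lemma \ref{lem:griffiths} and semistability, $\deg L_i\leq0$. The image of $\bar u_i$ is isomorphic to $\Fr^*(\Mbar_i/L_i)$, so
\begin{equation}\label{eq:degrees}
0\geq\deg I_{i+1}\geq-p\deg L_i .
\end{equation}
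Hence both degrees are zero. By \eqref{eq:modification}, replacing $M_i$ by $M_i[L_i]$ gives another semistable lattice. Call this the \emph{move at $i$}. It changes the source of $u_i$ and the target of $u_{i-1}$. Putting these maps in diagonal form at the generic point, we find the following effects.
\begin{itemize}
\item The change of source lowers $d_i$ by one and preserves $I_{i+1}$.
\item If $d_{i-1}>0$ and $I_i=L_i$, then $u_{i-1}$ lands in $M_i[L_i]$, and the change of target lowers $d_{i-1}$ by one.
\item Otherwise $u_{i-1}$ is replaced by $\pi u_{i-1}$, and $d_{i-1}$ rises by one. If $d_{i-1}$ was positive, then $L_{i-1}$ is preserved.
\end{itemize}
When $f=1$, the two changes are applied in turn to the same map.

The move cannot lower $\Phi$. So $d_{i-1}\geq e$ and $I_i\neq L_i$. The new lattice again minimizes $\Phi$ and has $d_{i-1}>e$. We may therefore make the moves at $i,i-1,\dots,i-f+1$ in succession. When the move at $j$ is made, $M_j$, $L_j$ and $I_j$ still have their original values. We conclude that the original lattice satisfies
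\[
d_j\geq e,\qquad\deg L_j=0,\qquad I_j\neq L_j\qquad\text{for every }j .
\]
By \eqref{eq:degrees} we also have $\deg I_j=0$ for every $j$.

The $I_j$ are reflexive of rank 1, hence invertible. Since $I_j\neq L_j$, the map $\bar u_j\colon\Fr^*I_j\to I_{j+1}$ is non-zero. A non-zero map between line bundles of degree zero is an isomorphism. So at every point of $X$ the composite of the $u_j$ around $\ZZ/f$ has a non-zero unit-root part. By \eqref{eq:det}, $\calE$ then has the slope
\[
\frac{1}{ef}\sum_ja_j=\frac12-\frac{1}{2ef}\sum_jd_j<0
\]
at every point. This contradiction proves the claim.

Thus $d_i\leq e$ for all $i$. By \eqref{eq:det}, the integer $\sum a_i=\frac12\sum(e-d_i)$ lies between $0$ and $\sum(e-d_i)$. Multiplying the $M_i$ by powers of $\pi$ replaces $(a_i)$ by any tuple of integers with the same sum. So we may arrange that $0\leq a_i\leq e-d_i$ for all $i$. Then $pM\subset F(\Fr^*M)\subset M$, and $M$ is the Dieudonn\'e crystal of a $p$-divisible group on $X$.
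\end{proof}

\section{Lefschetz Theorems I}\label{sec:L1}

Until Theorem \ref{thm:BT}, the field $k$ is algebraically closed. We begin with a version of Bogomolov's restriction argument. Restriction theorems for Higgs sheaves and connections on divisors of large degree are in \cite{La15} and \cite[Theorem 1.6]{La22}. We need one for an arbitrary smooth ample divisor, and we need it to extend subobjects.

\begin{lem}\label{lem:restriction}
Let $Y$ be a liftable smooth projective variety of dimension $m\geq2$ and let $D\subset Y$ be a smooth ample divisor. Compute all slopes with respect to $D$. Let $V$ be a semistable $\lambda$-connection on $Y$ of rank at most $p$ with vanishing Chern classes. Then $V|_D$ is semistable. Each saturated invariant subsheaf of $V|_D$ of degree zero is the restriction of an invariant subbundle of $V$ of degree zero.
\end{lem}

\begin{proof}
By Theorem \ref{thm:langer}, $V$ is locally free. Let $N\subset V|_D$ be a non-zero saturated invariant subsheaf of the largest possible slope. Put
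\[
Q=V|_D/N,\qquad s=\rk Q,\qquad\nu=\deg N\geq0,\qquad\delta=D^m .
\]
It suffices to show that $\nu=0$ and that $N$ extends. Put $c=1$ if $\lambda=0$, and $c=p$ if $\lambda=1$.

Let $\psi$ be the Higgs field of $V$ if $\lambda=0$, and its $p$-curvature if $\lambda=1$. The components of $\psi$ tangent to $D$ preserve $N$. So the normal component induces a morphism $N\to Q(-cD)$ of $\lambda$-connections on $D$. Here $\calO(-pD)$ carries its canonical connection. This morphism vanishes, because $N$ is semistable and $\mu_{\max}(Q)\leq\mu(N)$. Thus every component of $\psi$ preserves $V^1=\ker(V\to Q)$.

We next construct an invariant subsheaf $V^c$ with $V(-cD)\subset V^c\subset V^1$, such that $V/V^c$ is a successive extension of $Q,Q(-D),\dots,Q(-(c-1)D)$. For $\lambda=0$ this has been done. For $\lambda=1$, let $V^j$ consist of the sections that every product of fewer than $j$ covariant derivatives sends into $V^1$. Take local coordinates $t,y_2,\dots,y_m$ with $D=\{t=0\}$. The operators $\nabla_{y_a}$ preserve $V^1$, so
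\[
V^j=\{v:\nabla_t^iv\in V^1\text{ for }0\leq i<j\}.
\]
The map $\nabla_t^j\colon V^j\to Q$ has kernel $V^{j+1}$ and sends $t^jv$ to the class of $j!\,v$. Hence for $j<p$ the inclusion $V(-jD)\subset V^j$ induces $Q(-jD)\cong V^j/V^{j+1}$. Finally, $V^p$ is horizontal because $\nabla_t^p=\psi(\partial_t)$ preserves $V^1$.

By Grothendieck--Riemann--Roch, the sheaf $Q(-jD)$ on $Y$ has $c_1=sD$ and $\ch_2\cdot D^{m-2}=-\nu-(j+\frac12)s\delta$. Therefore
\[
\deg V^c=-cs\delta,\qquad2\ch_2(V^c)\cdot D^{m-2}=2c\nu+c^2s\delta .
\]
Let $r_a$ and $\mu_a$ be the ranks and slopes of the Harder--Narasimhan factors of the $\lambda$-connection $V^c$. Since $V$ and $V(-cD)$ are semistable, $-c\delta\leq\mu_a\leq0$. Theorem \ref{thm:langer}(1), applied to each factor, gives
\[
2c\nu+c^2s\delta\ \leq\ \sum_ar_a\mu_a^2/\delta\ \leq\ -c\sum_ar_a\mu_a\ =\ c^2s\delta .
\]
Hence $\nu=0$, and each $\mu_a$ is $0$ or $-c\delta$. So the slope zero part $N'$ of $V^c$ has the same rank as $N$.

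By semistability, the saturation $\widetilde N$ of $N'$ in $V$ agrees with $N'$ in codimension one. It is a subbundle by Theorem \ref{thm:langer}(3). Since $N'\subset V^1$, we have $\widetilde N|_D\subset N$ at the generic point of $D$. Both sheaves are saturated of the same rank, so they are equal.
\end{proof}

\begin{defn}
Let $Y$ be a liftable smooth projective variety, possibly a curve. A $\lambda$-connection on $Y$ is \emph{elementary} if it is stable of rank at most $p$ with vanishing Chern classes. Let $\calS(Y)$ be the category of successive extensions of elementary $\lambda$-connections. An object of $\calS(Y)$ is \emph{small} if it has rank at most $p$, or if all its elementary factors have rank at most $p/2$.
\end{defn}

By Theorem \ref{thm:langer}(3) and (4), these objects are locally free and the definition does not depend on the polarization.

Let $V\in\calS(Y)$ and let $N\subset V$ be a saturated invariant subsheaf of degree zero. Then $N$ and $V/N$ lie in $\calS(Y)$. To see this, choose a stable saturated $N_1\subset N$ of degree zero. Let $V_a$ be the first step containing $N_1$ in a filtration of $V$ with elementary factors. The map $N_1\to V_a/V_{a-1}$ is an isomorphism in codimension one between reflexive sheaves, hence an isomorphism. Now pass to $V/N_1$ and use induction. It follows that $\calS(Y)$ is an abelian category of finite length. Its simple objects are the elementary ones, and its subobjects are the saturated invariant subsheaves of degree zero.

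\begin{prop}\label{prop:subobjects}
Let $C\subset X$ be admissible and let $V\in\calS(X)$ be small. Then $V|_C$ lies in $\calS(C)$, and restriction is a bijection from the subobjects of $V$ to those of $V|_C$.
\end{prop}

\begin{proof}
It suffices to pass from $Y=X_j$ to $D=X_{j+1}$. By Lemma \ref{lem:restriction}, elementary objects restrict to elementary objects. So restriction is an exact functor $\calS(Y)\to\calS(D)$ that preserves length and smallness. In particular it is injective on subobjects. If $\rk V\leq p$, the lemma gives surjectivity.

Now consider objects whose elementary factors have rank at most $p/2$. Let $S$ and $S'$ be simple objects of this kind. Every extension of $S$ by $S'$ has rank at most $p$. Apply the case just proved to the graph of a morphism $S|_D\to S'|_D$, and to a splitting over $D$ of an extension. We find that restriction is bijective on $\Hom(S,S')$ and injective on $\Ext^1(S,S')$. By the five lemma and induction on length, the same holds for all pairs of objects of this kind.

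Let $N\subset V|_D$ be a non-zero subobject. A simple subobject of $N$ is isomorphic to $S|_D$ for some elementary factor $S$ of $V$. Its inclusion extends to an embedding $S\to V$, and we conclude by induction applied to $V/S$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $C\subset X$ be admissible. Let $M$ and $M'$ be locally free lattices in an $F$-isocrystal on $X$. If $M|_C=M'|_C$, and this crystal has semistable reduction modulo $p$, then $M=M'$.
\end{lem}

\begin{proof}
On $X_j$ we compute degrees by intersecting with $D_{j+1}\cdots D_{n-1}$. A saturated subsheaf of a bundle on $X_j$ is a subbundle at the generic point of $X_{j+1}$. It therefore induces a saturated subsheaf on $X_{j+1}$ of the same rank and of at least the same degree. By descending induction, the connections $M/p$ and $M'/p$ are semistable of degree zero on every $X_j$. The image of a horizontal map between them is then saturated in codimension one. Hence a non-zero horizontal map on $X_j$ remains non-zero on $X_{j+1}$.

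Let $a$ be the least integer with $p^aM\subset M'$. The map $M/p\to M'/p$ induced by $p^a$ is non-zero, so it is non-zero on $C$. This forces $a=0$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{thm}\label{thm:BT}
Let $k$ be perfect and let $C\subset X$ be admissible. Let $\calE$ be an $F$-isocrystal on $X$ of rank at most $p$, or of width at most $p/2$. Let $G_C$ be a $p$-divisible group on $C$ with semistable Higgs bundle and with $\DD(G_C)_\QQ=\calE|_C$. Then $G_C$ extends to a $p$-divisible group $G$ on $X$ with $\DD(G)_\QQ=\calE$.
\end{thm}

\begin{proof}
Put $M_C=\DD(G_C)$. The connection $M_C/p$ is semistable of degree zero, because its graded Higgs bundle is. Assume first that $k=\bar k$.

\emph{Step 1: the lattice extends.} Apply Proposition \ref{prop:langton} to $\calE$, or to its summands. This gives a locally free lattice $M$ such that $M/p$ is a small object of $\calS(X)$. After scaling, $M_C\subset M|_C$. If the inclusion is strict, the image of $M_C/p\to(M/p)|_C$ is a proper subobject, since both sides are semistable of degree zero. By Proposition \ref{prop:subobjects} it extends to a subobject $B\subset M/p$. By \eqref{eq:modification}, $M[B]$ is locally free with small reduction. Its restriction to $C$ contains $M_C$ with smaller index. After finitely many steps we reach $M|_C=M_C$. Put $V=M/p$.

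\emph{Step 2: the Hodge filtration extends.} We use Simpson's modifications of filtrations \cite{Si10}. Call a finite decreasing filtration of $V$ by subbundles \emph{good} if it is Griffiths transverse and $\Gr V$ is a small Higgs bundle. Each elementary factor of $V$ has a Griffiths transverse filtration with graded in $\calS(X)$, by Theorem \ref{thm:langer}(2) and (3). Place these filtrations in widely separated ranges of indices, with subobjects in the higher ranges. This gives a good filtration $\Fil$ of $V$. After a shift of indices, $\Hdg^i\subset\Fil^i|_C$ for all $i$.

These inclusions induce a morphism
\[
\Gr_{\Hdg}(V|_C)\to(\Gr_{\Fil}V)|_C
\]
of semistable Higgs bundles of degree zero. If it is surjective, the two filtrations agree on $C$. Otherwise its image extends uniquely to a proper subobject $J\subset\Gr_{\Fil}V$, by Proposition \ref{prop:subobjects}. The action of $k^\times$ defined by the grading permutes subobjects and fixes $J|_C$. So it fixes $J$, and $J=\bigoplus J^i$ is graded.

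Let $\Fil_1^i\subset\Fil^i$ be the preimage of $J^i$. This filtration is Griffiths transverse because $J$ is invariant. There is an exact sequence of Higgs bundles
\[
0\to(\Gr_{\Fil}V)/J\to\Gr_{\Fil_1}V\to J\to0 ,
\]
so $\Fil_1$ is good. We still have $\Hdg^i\subset\Fil_1^i|_C$, and the non-negative integer $\sum_i(\rk\Fil^i-\rk\Hdg^i)$ has dropped. After finitely many steps, $\Fil|_C=\Hdg$.

\emph{Step 3: Frobenius and Verschiebung preserve $M$.} Let $M'\subset\Fr^*M$ be the preimage of the horizontal subbundle $\Fr^*\Fil^1\subset\Fr^*V$. It is locally free. On $C$ the subbundle $\Fr^*\Fil^1$ is the kernel of $F$ modulo $p$, so $F(M'|_C)=pM_C$. Lemma \ref{lem:rigid}, applied to $M$ and $p^{-1}F(M')$, gives $F(M')=pM$. Since $p\Fr^*M\subset M'\subset\Fr^*M$, we obtain $pM\subset F(\Fr^*M)\subset M$. Thus $M=\DD(G)$ for a $p$-divisible group $G$ extending $G_C$.

For general $k$, the lattice $M$ constructed over $\bar k$ is Galois invariant by Lemma \ref{lem:rigid}. It lies between $p^aN$ and $p^{-a}N$ for some lattice $N$ defined over $k$, so it descends to $k$.
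\end{proof}

\section{Lefschetz Theorems II}\label{sec:L2}

Over a finite field the next proposition is \cite[Corollary 8.6]{KP}. The proof there uses $l$-adic companions to extend a level structure; see \cite[Remark 8.8]{KP}. We rigidify with the $p^2$-torsion, which is already given on $U$. The rest of the argument is taken from \cite{KP}, and the results we quote from it hold over any $k$.

\begin{prop}\label{prop:algebraize}
Let $U\subset X$ be an open subset containing $C$, let $A_C\to C$ be an abelian scheme, and let $G$ be a $p$-divisible group on $U$ with $G|_C\cong A_C[p^\infty]$. Then $A_C$ extends to an abelian scheme on $U$ with $p$-divisible group $G$.
\end{prop}

\begin{proof}
Let $\widehat X$ be the formal completion of $X$ along $C$. By \cite[Corollary 7.7]{KP}, $A_C$ extends to a polarized formal abelian scheme $\widehat A$ on $\widehat X$ with $p$-divisible group $G|_{\widehat X}$. Let $g$ be its dimension and $d$ the degree of the polarization.

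Let $P$ be the stack over $U$ classifying abelian schemes $B$ of dimension $g$, with a polarization of degree $d$ and an isomorphism $B[p^2]\cong G[p^2]$. Add a full level $l$ structure, for a prime $l\geq3$ different from $p$. The result is a scheme $P_l$ that is affine and of finite type over $U\times\mathcal A_{g,d,l}$, hence quasi-projective. An automorphism of a polarized abelian variety $B$ that is trivial on $B[p^2]$ has finite order and lies in $1+p^2\End(B)$. By Serre's lemma it is the identity. So $\GL_{2g}(\ZZ/l)$ acts freely on $P_l$, and the quotient $P$ is a quasi-projective scheme.

Now $\widehat A$ defines a morphism $\widehat X\to P\subset\PP^N$. By \cite[Theorem 8.3]{KP}, it is the completion of a morphism $U'\to\PP^N$ with $C\subset U'\subset U$ open. Since $\widehat X$ is schematically dense in $U'$, after shrinking $U'$ this morphism lands in $P$ and is a section of $P\to U$. We obtain an abelian scheme on $U'$ with completion $\widehat A$. Its $p$-divisible group is $G|_{U'}$ by \cite[Lemma 8.5]{KP}. By \cite[Corollary 6.12]{KP} it extends to $U$, and by \cite{dJ98} the extension has $p$-divisible group $G$.
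\end{proof}

We can now prove the main theorems.

\begin{thm}\label{thm:main}
Let $X/k$ be a liftable smooth projective variety, let $C\subset X$ be an ample curve, and let $A_C\to C$ be an abelian scheme of $\GL_2$-type. The following conditions are equivalent.
\begin{itemize}
\item $A_C$ is isogenous to the restriction of an abelian scheme of $\GL_2$-type on $X$.
\item $\DD(A_C)_\QQ$ extends to an $F$-isocrystal on $X$.
\end{itemize}
\end{thm}

\begin{proof}
The first condition clearly implies the second. Conversely, let $\calE$ be an extension. By full faithfulness, the decomposition and the $K$-structures of Definition \ref{def:type} extend from $C$ to $X$. An $F$-isocrystal of $K$-rank 1 has constant slope, so $\calE$ is of $\GL_2$-type. Its slopes are non-negative on $C$. Theorem \ref{thm:rank2}, applied to each summand, gives a $p$-divisible group $G$ on $X$ with $\DD(G)_\QQ\cong\calE$.

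There is then an isogeny $A_C[p^\infty]\to G|_C$. Let $B_C$ be the quotient of $A_C$ by its kernel. Then $B_C[p^\infty]\cong G|_C$, and Proposition \ref{prop:algebraize} extends $B_C$ to an abelian scheme on $X$ with $F$-isocrystal $\calE$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $C\subset X$ be an admissible ample curve. Let $A_C\to C$ be an abelian scheme of dimension $g$ with semistable Higgs bundle. Suppose that $2g\leq p$, or that $A_C$ has width at most $p/2$. Then $A_C$ extends to an abelian scheme on $X$ if and only if $\DD(A_C)_\QQ$ extends to an $F$-isocrystal on $X$. The extension is unique up to unique isomorphism.
\end{thm}

The condition on the width holds for $\GL_2$-type, in any dimension, when $p\geq5$.

\begin{proof}
One implication is clear. Suppose that the $F$-isocrystal extends. By full faithfulness, the extension satisfies the same bound on the rank or the width. Theorem \ref{thm:BT} extends $A_C[p^\infty]$ to $X$, and Proposition \ref{prop:algebraize} then extends $A_C$.

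Let $A$ and $A'$ be two extensions. By \cite[Theorem 7.3]{KP}, restriction of homomorphisms to $C$ is injective, and some $p^a\cdot\mathrm{id}_{A_C}$ extends to a homomorphism $\varphi\colon A\to A'$. By Lemma \ref{lem:rigid}, $p^{-a}\varphi$ identifies the two Dieudonn\'e crystals. Hence $\varphi$ kills $A[p^a]$, and $p^{-a}\varphi$ is a homomorphism. By symmetry it is an isomorphism.
\end{proof}

\begin{cor}\label{cor:lift}
Let $C\subset X$ be admissible. Let $A_C\to C$ be an abelian scheme of dimension $g<p/2$ that lifts to an abelian scheme over some lifting of $C$ to $W_2(k)$. Then $A_C$ extends to $X$ if and only if $\DD(A_C)_\QQ$ does.
\end{cor}

\begin{proof}
The Higgs bundle of $A_C$ is semistable, by a known argument \cite{LSZ,OV}. Indeed, its inverse Cartier transform is the Gauss--Manin connection \cite[Theorem 3.8]{OV}. So an invariant subsheaf of degree $d$ yields invariant subsheaves of degree $p^id$ for all $i$, which forces $d\leq0$. Now apply Theorem \ref{thm:exact}.
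\end{proof}

\begin{cor}\label{cor:purity}
Let $X/k$ be a liftable smooth projective variety and let $U\subset X$ be a big open subset. Every abelian scheme $A_U\to U$ of $\GL_2$-type is isogenous to one that extends to $X$. If $k$ is finite and Conjecture R2 of \cite{KP} holds for a lisse sheaf on $X$, then the abelian scheme in it can be taken over all of $X$.
\end{cor}

\begin{proof}
The $F$-isocrystal of $A_U$ extends to $X$, together with its endomorphisms. By Theorem \ref{thm:rank2} the extension comes from a $p$-divisible group $G$ on $X$. After an isogeny, $A_U[p^\infty]\cong G|_U$. Then $A_U$ extends by \cite[Corollary 6.12]{KP}.

In the situation of Conjecture R2, the $l$-adic sheaf of the abelian scheme extends to $X$. By the N\'eron--Ogg--Shafarevich criterion, the abelian scheme extends to a big open subset. It is of $\GL_2$-type by Remark \ref{rem:compare}, so the first assertion applies.
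\end{proof}

We finish by showing that Theorem \ref{thm:main} and Corollary \ref{cor:purity} fail without liftability. As in the examples of Grothendieck and de Jong recalled in \cite[Remark 1.7, Example 8.12]{KP}, we place a non-constant supersingular pencil on an exceptional curve. We make the family generically ordinary, so that no isogeny can undo this.

\begin{example}\label{ex:counter}
Let $p$ be odd. We construct a smooth projective surface $X$ over a finite field, a big open subset $U$, and an abelian scheme $A_U\to U$ of $\GL_2$-type, no power of which is isogenous to an abelian scheme that extends to $X$. We enlarge the finite field $k$ as needed.

Take a real quadratic field in which $p$ is inert, and a quaternion division algebra over it that splits at $p$ and at both real places. Let $S/k$ be a component of the associated PEL Shimura surface, with small level prime to $p$. It is smooth and projective. The universal abelian fourfold $A$ satisfies $A[p^\infty]=G^2$, where $G$ is self-dual, generically ordinary, of height 4, and has an action of $O=W(\FF_{p^2})$. The Hodge bundle of $G$ is a sum of line bundles $\omega_1\oplus\omega_2$. The partial Hasse invariants $h_1$ and $h_2$ have smooth divisors that meet transversally. A component $P$ of the divisor of $h_1$ satisfies
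\[
P\cong\PP^1,\qquad\deg\omega_1|_P=p,\qquad\deg\omega_2|_P=-1,\qquad P^2=-2p .
\]
For these facts see \cite{TX16,TX19}.

The line bundle $\calO(P)\otimes\omega_2^{-2p}$ has degree zero on $P$, so it is trivial on every infinitesimal neighborhood of $P$. The curve $P$ can be contracted \cite{Ar}. By the theorem on formal functions, $\calO(P)\cong\omega_2^{2p}$ on a Zariski neighborhood of $P$. Extract a $2p$-th root of the canonical section of $\calO(P)$ on this neighborhood. The resulting cover is smooth along the reduced preimage $P'\cong P$, and $P'^2=-1$. Let $T$ be a smooth open neighborhood of $P'$. Embed $T$ in a smooth projective surface, and let $X$ be obtained by contracting $P'$. The rational map $X\dashrightarrow S$ is defined on a big open subset $U$. Let $A_U$ be the pullback of $A$.

On the ordinary locus, the Cartier dual of the multiplicative part of $G[p]$ is given by $h_1x_1=x_2^p$ and $h_2x_2=x_1^p$. Its non-zero points satisfy $x_1^{p^2-1}=h_1h_2^p$. Since $h_1h_2^p$ vanishes to order $2p$ along $P'$, inertia at $P'$ acts through a subgroup of $\FF_{p^2}^\times$ of order $(p^2-1)/2>p-1$. So over $k(X)$ the Galois characters of the \'etale and multiplicative parts of $G$ each generate $O$ as a $\ZZ_p$-algebra.

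Suppose that $B\to X$ is an abelian scheme with $B|_U$ isogenous to $A_U^m$, where $m\geq1$. Over the perfect closure of $k(X)$, the group $B[p^\infty]$ is the product of its \'etale and multiplicative parts. These correspond to two Galois-stable lattices in $O[1/p]^{2m}$. By the previous paragraph both are $O$-lattices, so an element of $\GL_{2m}(O[1/p])$ makes both diagonal. A pair of lattices of rank 1 is obtained from $G$ by an integral power of $p$ and an integral power of Frobenius. Hence for large $b$ there are integers $b_j\geq0$ and a quasi-isogeny over $k(X)$
\[
(\Fr^b)^*B[p^\infty]\to\prod_{j=1}^{2m}(\Fr^{b_j})^*G
\]
that becomes an isomorphism over the perfect closure. It is therefore an isomorphism, and by \cite{dJ98} it extends to an isomorphism over $T$. On $P'$ the left side is constant, while the Hodge bundle of the right side has degree $(p-1)\sum_jp^{b_j}>0$. This is a contradiction.

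Finally, let $C\subset U$ be an ample curve and put $A_C=A_U|_C$. The $F$-isocrystal of $A_C$ extends to $U$, hence to $X$. If $A_C$ were isogenous to the restriction of an abelian scheme $B\to X$, then $B|_U$ would be isogenous to $A_U$ by \cite[Theorem 7.3]{KP}. We have just excluded this.
\end{example}

\end{document}
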